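\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Bar-minimal inner ideals]{Bar-minimal inner ideals and Levi decompositions without the Jordan-Lie condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all bar-minimal inner ideals of the derived Lie algebras of a finite dimensional associative algebra over an algebraically closed field of characteristic not $2$ or $3$. This removes the Jordan-Lie hypothesis from a theorem of Baranov and Shlaka. The perfect ones are given by triples of idempotents, and this remains true for all semiperfect rings in which $6$ is invertible. For Jordan-Lie inner ideals it suffices to invert $2$. We also prove that every inner ideal of every finite dimensional Lie algebra of characteristic zero has a Levi decomposition.
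\end{abstract}

\keywords{Inner ideal, semiperfect ring, idempotent, Levi subalgebra}
\subjclass[2020]{17B60, 17B05, 16L30}
\maketitle

\section{Introduction}

An \emph{inner ideal} of a Lie algebra $L$ is a submodule $B$ satisfying $[B,[B,L]]\subseteq B$. The systematic study of these objects began with Benkart \cite{Ben1,Ben2}, who found the inner ideals of the simple Lie algebras attached to simple Artinian rings. They are closely tied to gradings \cite{FGGN}, and they have been classified for the complex simple Lie algebras \cite{DFGG}. Much less is known in the presence of a radical. Baranov and Shlaka \cite{BS} treated the Lie algebras coming from finite dimensional associative algebras, under the assumption that $B$ is \emph{Jordan-Lie} in the sense of Fern\'andez L\'opez \cite{FL}, that is, $B^2=0$. The later paper \cite{Sh} keeps this assumption. The purpose of the present paper is to remove it.

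Let $A$ be an associative algebra, possibly without identity, over a commutative ring $\Phi$, and let $R$ be its Jacobson radical. A bar denotes the image in $\bar A=A/R$. We call $A$ \emph{semiperfect} if $\bar A$ is semisimple Artinian and idempotents lift modulo $R$. Artinian rings and finite dimensional algebras over arbitrary fields are semiperfect. Let $A^{(0)}$ be $A$ with the commutator product, let $A^{(k+1)}=[A^{(k)},A^{(k)}]$, and let $L=A^{(k)}$ for some $k\ge0$. Following \cite{BS}, an inner ideal $B$ of $L$ is \emph{bar-minimal} if no smaller inner ideal of $L$ has the image $\bar B$, and it is \emph{$L$-perfect} if $B=[B,[B,L]]$. A pair $(e,f)$ of idempotents is \emph{orthogonal} if $ef=fe=0$, and \emph{strict} if $\bar e$ and $\bar f$ generate the same ideal of $\bar A$.

The main result of Baranov and Shlaka \cite[Theorem 1.1]{BS} concerns finite dimensional algebras over an algebraically closed field of characteristic $p\neq2,3$. It states that the bar-minimal Jordan-Lie inner ideals of $L$ are the spaces $eAf$ with $(e,f)$ strict and orthogonal. All of these are $L$-perfect. In general a third idempotent is needed. We call $(e,f,g)$ a \emph{strict triple} if $(e,f)$ is a strict orthogonal pair and $g$ is an idempotent such that $\bar g$ is central in $\bar A$, $\bar g\bar e=\bar g\bar f=0$, and $\bar g\bar A$ has no commutative simple component. The submodules
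\[
C(e,f,g)=eAf+[AgA,AgA]
\]
given by strict triples will be called \emph{standard}.

\begin{thm}\label{main}
Let $A$ be a semiperfect algebra over a ring $\Phi$ containing $1/6$, and let $B$ be an inner ideal of $L=A^{(k)}$ ($k\ge0$).
\begin{enumerate}
\item[(i)] $B$ contains a standard inner ideal $C$ with $\bar C=[\bar B,[\bar B,\bar L]]$.
\item[(ii)] $B$ is bar-minimal and $L$-perfect if and only if it is standard.
\item[(iii)] If $Z(\bar A)\cap\bar L=0$, then $\bar B$ is $\bar L$-perfect, and $B$ is bar-minimal if and only if it is standard.
\item[(iv)] Standard inner ideals with the same image in $\bar A$ are conjugate under the group $1+R$.
\end{enumerate}
\end{thm}

For a finite dimensional algebra over a field of characteristic $p\ge0$, the condition in (iii) holds if $k\ge1$ and $p$ does not divide the degree of any simple component of $\bar A$. The inclusions between standard inner ideals are determined in Proposition \ref{poset}.

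In the Jordan-Lie case the restriction on $\Phi$ can be relaxed. We call a submodule $B$ of $L$ a \emph{quadratic Jordan-Lie} inner ideal if $B^2=0$ and $bLb\subseteq B$ for all $b\in B$. If $B^2=0$, then $[b,[c,x]]=-bxc-cxb$ for $b,c\in B$. Hence such a submodule is a Jordan-Lie inner ideal, and the two notions agree when $1/2\in\Phi$.

\begin{thm}\label{JL}
Let $A$ be a semiperfect algebra over a ring $\Phi$ containing $1/2$, and let $B$ be a Jordan-Lie inner ideal of $L=A^{(k)}$ ($k\ge0$). Then there is a strict orthogonal pair $(e,f)$ with $eAf\subseteq B$ and $\overline{eAf}=\bar B$. Moreover, $B$ is bar-minimal if and only if $B=eAf$ for some strict orthogonal pair $(e,f)$. Over an arbitrary $\Phi$ the same holds for quadratic Jordan-Lie inner ideals, with minimality taken within this class.
\end{thm}

We now return to the setting of \cite{BS} and drop perfectness as well. Let $A$ be finite dimensional over an algebraically closed field $\F$ of characteristic $p\ge0$, and write $\cM_n$ for the algebra of $n\times n$ matrices over $\F$. A \emph{Levi subalgebra} of $A$ is a subalgebra $S$ with $A=S\oplus R$. Given a strict orthogonal pair $(e,f)$, choose a Levi subalgebra $S$ containing $e$ and $f$. Identify $T=(e+f)S(e+f)$ with $\bigoplus_i\cM_{n_i}$ so that $e$ and $f$ are diagonal. Replace each $\cM_{n_i}$ such that $p$ divides $n_i$ by its block diagonal subalgebra $\cM_1\oplus\cM_{n_i-1}$. We call the resulting subalgebra $T'$ of $T$ a \emph{frame} of $(e,f)$. Thus $T'=T$ if $p=0$.

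\begin{thm}\label{all}
Let $A$ be a finite dimensional associative algebra over an algebraically closed field of characteristic $p\ne2,3$. An inner ideal of $L=A^{(k)}$ ($k\ge0$) is bar-minimal if and only if it is generated, as an inner ideal, by a standard inner ideal $C=C(e,f,g)$ and a subspace $W$ of $L$ such that
\[
\bar W\subseteq Z(\bar A)+\bar g\bar A,\qquad W\cap(C+R)=0,\qquad [W,T']=0
\]
for some frame $T'$ of $(e,f)$.
\end{thm}

Example \ref{wild} shows why this description is given by generators. As in \cite{BS}, we say that $B$ \emph{splits} in $A$ if $B=(B\cap S)\oplus(B\cap R)$ for some Levi subalgebra $S$. Splitting was proved for one-sided ideals in \cite{BMS} and for Jordan-Lie inner ideals in \cite{BS}.

\begin{cor}\label{split}
Let $A$ be a finite dimensional algebra over a field of characteristic $p\ne2$, with $\bar A$ separable. Then every Jordan-Lie inner ideal of $L=A^{(k)}$ splits in $A$. If also $p\neq3$, then so does every inner ideal whose image is $\bar L$-perfect.
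\end{cor}

The restrictions on the characteristic in these results cannot be dropped, see Examples \ref{two} and \ref{three}. In characteristic zero no associative algebra is needed at all. In the next theorem, images and bar-minimality refer to the quotient by the solvable radical.

\begin{thm}\label{Lie}
Let $L$ be a finite dimensional Lie algebra over a field of characteristic zero, with solvable radical $\fr$, and let $B$ be an inner ideal of $L$. Then $L$ has a Levi subalgebra $Q$ such that
\[
B=(B\cap Q)\oplus(B\cap\fr).
\]
Moreover, $B$ is bar-minimal if and only if it is generated by an inner ideal of a Levi subalgebra of $L$. Bar-minimal inner ideals with the same image are conjugate under $\exp\ad[L,\fr]$.
\end{thm}

The case where $L$ is perfect and $B$ maps onto $L/\fr$, which forces $B=L$, is due to Baranov and Rowley \cite[Proposition 2.21]{BR}.

The proof in \cite{BS} is an induction on the radical. Our starting point is different: the submodule $[B,L]$ normalises $B$, so $B$ is homogeneous for the gradings defined by elements of $[B,L]$. Lemma \ref{key} produces such elements by an explicit formula.

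\section{Preliminaries}

Unless stated otherwise, $A$ is a semiperfect $\Phi$-algebra and $L=A^{(k)}$. Note that $[L,A]\subseteq L$ and $\bar L=\bar A^{(k)}$. Expressions such as $1-e$ are read in the unital hull $\hat A=\Phi1\oplus A$. Products and commutators of subsets denote $\Phi$-spans. The inner ideal of $L$ generated by a subset $X$ is denoted by $\langle X\rangle$. We first collect some standard facts on idempotents.

\begin{lem}\label{idem}
\begin{enumerate}
\item[(i)] Let $I$ be an ideal of $A$. If $x\in I+R$ and $x^2-x\in I$, then $x\in I$.
\item[(ii)] An idempotent in the image of a one-sided ideal of $A$ lifts to an idempotent in that one-sided ideal.
\item[(iii)] Let $e,f\in\hat A$ be idempotents and let $b\in eAf$. Then there is $y\in fAe$ with $yby=y$ and $\bar b\bar y\bar b=\bar b$.
\item[(iv)] If $e,f$ are idempotents with $fe=0$, then $f-ef$ is an idempotent orthogonal to $e$, and $A(f-ef)=Af$.
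\item[(v)] Every orthogonal pair in $\bar A$ lifts to an orthogonal pair in $A$. Any two such lifts are conjugate under $1+R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in r+I$ with $r\in R$. Then $r(1-r)\in I$ and $1-r$ is invertible, so $r\in I$.

(ii) Let $a$ belong to a right ideal, with $\bar a$ idempotent. Take an idempotent $e_0$ lifting $\bar a$, and let $c$ be the inverse of $e_0ae_0$ in $e_0Ae_0$. Then $cac=c$ and $\bar c=\bar a$, so $ac$ is the required idempotent. Left ideals are treated symmetrically.

(iii) Choose $x\in A$ with $\bar b\bar x\bar b=\bar b$. Put $a=bx$ and take $c$ as in (ii). Then $y=fxce$ has both properties.

(iv) Put $f'=(1-e)f$. Then $ff'=f$, $f'^2=f'$ and $ef'=f'e=0$.

(v) Lift the first idempotent to $e$, lift the second inside $A(1-e)$ by (ii), and apply (iv). If $(e,f)$ and $(e',f')$ are two lifts, then $u=e'e+f'f+(1-e'-f')(1-e-f)$ lies in $1+R$ and satisfies $ue=e'u$ and $uf=f'u$.
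\end{proof}

By (i), the ideal $AgA$ generated by an idempotent $g$ depends only on its image in $\bar A$. In particular, a pair $(e,f)$ is strict if and only if $AeA=AfA$.

Let $B$ be an inner ideal of any Lie algebra $L$. By the definition and the Jacobi identity,
\begin{equation}\label{basic}
[[B,L],B]\subseteq B\quad\text{and}\quad[[B,B],L]\subseteq B.
\end{equation}
Every submodule between $[B,[B,L]]$ and $B$ is again an inner ideal. Put $F_0=L$ and $F_{n+1}=[B,F_n]$. Then $F_0\supseteq F_1\supseteq\cdots$ and $F_2\subseteq B$. Similar series are used in \cite{Ben2,BR}.

\begin{lem}\label{series}
We have $[F_n,L]\subseteq F_{n-1}$ for $n\ge2$. If $L=A^{(k)}$, then also $[F_n,A]\subseteq F_{n-2}$ for $n\ge2$.
\end{lem}

\begin{proof}
Each $x\in F_n$ is a sum of commutators of $n-1$ elements of $B$. Hence $\ad x$ is a sum of products of $n-1$ operators $\ad b$ with $b\in B$. Both claims follow, the second because $[B,A]\subseteq L$.
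\end{proof}

Call a simple Artinian ring $S$ \emph{exceptional} if it is commutative, or if it has characteristic $2$ and dimension $4$ over its centre. In these cases $S^{(2)}\subseteq Z(S)$. We use two known results on simple rings.

\begin{thm}[{Herstein \cite[Chapter 1]{Her}}]\label{Her}
If a simple Artinian ring $S$ is not exceptional, then $S^{(2)}=S^{(1)}$.
\end{thm}

\begin{thm}[{Benkart \cite[Theorem 5.1]{Ben1}}]\label{Ben}
Let $S$ be a simple Artinian ring of characteristic not $2$ or $3$, with centre $Z$. Every proper inner ideal of the Lie $Z$-algebra $S^{(1)}/(Z\cap S^{(1)})$ is the image of $eSf$ for some idempotents $e,f$ with $fe=0$.
\end{thm}

\section{Idempotent triples}

In this section we deal with the summand $[AgA,AgA]$ and compare standard submodules. Let $g$ be an idempotent and $I=AgA$. Since $I=I^2$, the identity
\begin{equation}\label{cyc}
[xy,a]=[x,ya]+[y,ax]
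\end{equation}
gives $[I,I]=[I,A]$. The next proof adapts Herstein's argument for Lie ideals \cite[Chapter 1]{Her}.

\begin{lem}\label{ideal}
Let $I=AgA$ for an idempotent $g$, and suppose that no simple component of $\bar I$ is exceptional. If $B$ is an inner ideal of $L$ with $[\bar I,\bar I]\subseteq\bar B$, then $[I,A]\subseteq B$. In particular, $[I,A]\subseteq L$.
\end{lem}

\begin{proof}
The set $H=\{t\in A\mid[t,A]\subseteq B\}$ is a subalgebra by \eqref{cyc}. It contains $F_4$ by Lemma \ref{series}. For $u,v\in F_8$ and $a\in A$ we have
\[
[u,v]a=[u,va]-v[u,a]\in F_6+F_6F_6\subseteq H.
\]
It follows that $[a',[u,v]a]\in F_4+F_4F_4\subseteq H$ for $a'\in A$. Therefore $a'[u,v]a=[a',[u,v]a]+[u,v]aa'\in H$, and $H$ contains the ideal $J=A[F_8,F_8]A$.

By Theorem \ref{Her} the Lie algebra $[\bar I,\bar I]$ is perfect, so it lies in every $\bar F_n$ and in $[\bar F_8,\bar F_8]$. Hence $\bar I\subseteq\bar J$. By Lemma \ref{idem}(i), $g\in J$, so $I\subseteq H$. The last claim is the case $B=L$.
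\end{proof}

\begin{cor}\label{inL}
Let $b\in L$ with $\bar b^2=0$, and let $e$ be an idempotent with $\bar e\in\bar A\bar b\bar A$. Then $L$ contains $eA(1-e)$ and $(1-e)Ae$.
\end{cor}

\begin{proof}
Both sets lie in $[e,A]$, which settles the case $k\le1$. Let $k\ge2$. For each simple component $S$ of $\bar A\bar b\bar A$, the projection of $\bar b$ is a non-zero nilpotent element of $S^{(2)}$, so $S$ is not exceptional. Now apply Lemma \ref{ideal} to $AeA$.
\end{proof}

\begin{cor}\label{isinner}
If $1/2\in\Phi$, then every standard submodule is an inner ideal of $L$.
\end{cor}

\begin{proof}
Let $(e,f,g)$ be a strict triple. Lemma \ref{ideal} applies to $AgA$ and to $AeA$, and $eAf\subseteq[e,A]$. Hence $C(e,f,g)\subseteq L$. It remains to note that $[AgA,A]$ is a Lie ideal of $A$ and that $[eAf,[eAf,A]]\subseteq eAf$.
\end{proof}

For Artinian $A$ and $g=g'=0$, part (i) of the next result is contained in \cite[Theorem 1.2]{BS}.

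\begin{prop}\label{poset}
Let $(e,f,g)$ and $(e',f',g')$ be strict triples.
\begin{enumerate}
\item[(i)] $C(e,f,g)\subseteq C(e',f',g')$ if and only if $g$, $e-e'e$ and $f-ff'$ belong to $I'=Ag'A$.
\item[(ii)] If this inclusion holds and the two triples have the same image in $\bar A$, then it is an equality.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Assume the inclusion. Then $(1-e')eAf\subseteq I'$. Since $e\in eAfA$, we get $(1-e')e\in I'$. Similarly, $f(1-f')\in I'$. Suppose that a simple component $S$ of $\bar g\bar A$ is not contained in $\bar I'$. Then $\bar f'S\bar e'\subseteq[S,S]\subseteq\bar e'S\bar f'$, so $\bar f'S\bar e'=0$. Hence $\bar e'$ or $\bar f'$ annihilates $S$, and $[S,S]=0$, a contradiction. Thus $g\in I'$ by Lemma \ref{idem}(i).

Conversely, assume the three conditions. Then $[AgA,A]\subseteq[I',A]$. Let $x\in eAf$. The elements $x(1-f')$ and $xe'=x(1-f')e'$ lie in $I'$. Modulo $[I',A]$ we therefore have
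\begin{align*}
e'x(1-f')&\equiv x(1-f')e'=xe',\\
(1-e')x=(1-e')e\cdot x&\equiv x(1-e')e=-xe'e\equiv-exe'=-xe'.
\end{align*}
Adding, we obtain $x-e'xf'\in[I',A]$, as required.

(ii) By (i), $e'e\equiv e$ modulo $I'$. Hence the element $e'-ee'$ of $R$ is idempotent modulo $I'$, and it lies in $I'$ by Lemma \ref{idem}(i). Similarly, $f'-f'f\in I'$. Since $I'=AgA$, part (i) gives the opposite inclusion.
\end{proof}

\section{Inner ideals of semisimple algebras}

We treat Theorems \ref{main} and \ref{JL} together, under one of the following hypotheses.
\begin{enumerate}
\item[(H1)] $1/6\in\Phi$ and $B$ is an inner ideal of $L$.
\item[(H2)] $B$ is a quadratic Jordan-Lie inner ideal of $L$.
\end{enumerate}
In this section $A$ is semisimple Artinian. The results are variants of those in \cite{Ben1,FL,BS}. We give proofs because we need the case $k=0$ under (H1) and all characteristics under (H2).

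\begin{lem}\label{ssperf}
If $A$ is semisimple and $1/2\in\Phi$, then every standard inner ideal is $L$-perfect.
\end{lem}

\begin{proof}
The Lie algebra $[gA,gA]$ is perfect by Theorem \ref{Her}. If $x\in eAf$, then $x=xyx=-\frac12[x,[x,y]]$ for some $y\in fAe\subseteq A^{(1)}\subseteq L$.
\end{proof}

\begin{prop}\label{ss1}
Let $A$ be semisimple and assume {\rm(H1)}. Then there is a strict triple $(e,f,g)$ such that
\[
[B,[B,L]]=C(e,f,g)\quad\text{and}\quad B\subseteq eAf+gA+Z(A).
\]
\end{prop}

\begin{proof}
Let $B_i$ and $L_i$ be the projections of $B$ and $L$ to the simple components of $A$. Then $L=\bigoplus L_i$ and $[B,[B,L]]=\bigoplus[B_i,[B_i,L_i]]$. So we may assume that $A$ is simple and non-commutative, with centre $Z$. Then $L$ is $A$ or $A^{(1)}$. Replacing $B$ by $ZB+(Z\cap L)$ does not change $[B,[B,L]]$, so we may also assume that $B$ is a $Z$-subspace containing $Z\cap L$.

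If $A^{(1)}\subseteq B$, take the triple $(0,0,1_A)$. Otherwise Theorem \ref{Ben} and Lemma \ref{idem}(iv) give $B\cap A^{(1)}=eAf+(Z\cap A^{(1)})$ for an orthogonal pair $(e,f)$. We take $e=f=0$ if $eAf=0$, so that the pair is strict. By Lemma \ref{ssperf}, it suffices to prove that $B$ is contained in the ring $E=eAf+Z$. This is clear if $k\ge1$.

Let $k=0$, $b\in B\setminus Z$ and $d=\ad b$. Then $d^2(A)\subseteq E$. If some $d^2(x)$ is not in $eAf$, then it is invertible in $E$, and $b=d^2(x)^{-1}d^2(xb)\in E$. Otherwise $(1-e)(b^2x-2bxb+xb^2)=0$ for all $x\in A$, where now $1=1_A$. The simple algebra $A\otimes_ZA^{\rm op}$ acts faithfully on $A$, so
\[
(1-e)b^2\otimes1-2(1-e)b\otimes b+(1-e)\otimes b^2=0.
\]
Take a $Z$-linear map $\lambda:A\to Z$ with $\lambda(1)=0$ and $\lambda(b)=1$, and put $z=\lambda(b^2)/2$. Applying $\lambda$ to the second factor gives $(1-e)(b-z)=0$. Symmetrically, $(b-z)(1-f)=0$. Hence $b\in E$.
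\end{proof}

\begin{prop}\label{ss2}
Let $A$ be semisimple and assume {\rm(H2)}. Then $B=eAf$ for a strict orthogonal pair $(e,f)$.
\end{prop}

\begin{proof}
Let $b\in B$, and write $bA=e_bA$ and $Ab=Af_b$ with $e_b,f_b$ idempotent. Then $f_be_b\in Ab^2A=0$, so we may take them orthogonal by Lemma \ref{idem}(iv). By Corollary \ref{inL},
\[
e_bAf_b=bAb=b(f_bAe_b)b\subseteq bLb\subseteq B.
\]
Linearising, we get $bxc+cxb\in B$ for all $b,c\in B$ and $x\in A$. Writing $e_b$ as a sum of orthogonal primitive idempotents, we also see that $B$ is spanned by those of its elements that generate minimal right ideals.

Let $b,c$ be two such elements. If $bA=cA$, then $bAc=cAc\subseteq B$. Otherwise $bA\cap cA=0$, so there is $t\in A$ with $tc=c$ and $tb=0$. Then $bxc=b(xt)c+c(xt)b\in B$ for all $x\in A$. Thus $BAB\subseteq B$, and equality holds because $b\in bAb$ for all $b$.

Write $BA=eA$ and $AB=Af$ with $e,f$ idempotent. As above, we may take them orthogonal. Then $B=(BA)(AB)=eAf$ and $AeA=ABA=AfA$.
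\end{proof}

\section{Lifting inner ideals}

We return to an arbitrary semiperfect algebra $A$. The following lemma is the main tool of the paper.

\begin{lem}\label{key}
Assume {\rm(H1)} or {\rm(H2)}. Let $b\in B$ and $y\in A$ satisfy $\bar b^2=0$, $y^2=0$ and $yby=y$. Put $w=\frac12yb^2y$ under {\rm(H1)} and $w=0$ under {\rm(H2)}, and let
\[
e=by-w,\qquad f=yb-w,\qquad q=1-e-f.
\]
Then $(e,f)$ is a strict orthogonal pair, $eAf\subseteq B$, and $ecq+qcf\in B$ for all $c\in B$.
\end{lem}

\begin{proof}
In both cases $2w=yb^2y$, $wy=yw=w^2=0$ and $wby=ybw=w$. These relations give $e^2=e$, $f^2=f$, $ef=0$ and $fe=yb^2y-2w=0$. They also give $ye=fy=y$ and, for $u=ebf$,
\[
uy=eby=e,\qquad yu=ybf=f.
\]
So $(e,f)$ is strict and orthogonal. Since $\bar e=\bar b\bar y$, Corollary \ref{inL} shows that $yAy\subseteq fAe\subseteq L$. The element $h=e-f=[b,y]$ lies in $[B,L]$, so $[h,B]\subseteq B$.

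Assume (H1). The operator $\ad h$ acts on the summands of
\begin{equation}\label{peirce}
A=fAe\oplus(qAe+fAq)\oplus(eAe+qAq+fAf)\oplus(eAq+qAf)\oplus eAf
\end{equation}
by the scalars $-2,-1,0,1,2$. Their differences are invertible in $\Phi$. Hence the five projections are polynomials in $\ad h$ and preserve $B$. In particular, $ecq+qcf\in B$ for $c\in B$, and $u\in B$. For $x\in eAf$ we now have $x=u(yxy)u=-\frac12[u,[u,yxy]]\in B$.

Assume (H2). Then $eAf=b(yAy)b\subseteq B$. For $c\in B$ we have $fc=ce=0$, since $B^2=0$. Hence $ecq+qcf=[h,c]-2ecf\in B$.
\end{proof}

\begin{prop}\label{lift}
Assume {\rm(H1)} or {\rm(H2)}. Let $(\varepsilon,\varphi)$ be a strict orthogonal pair in $\bar A$ with $\varepsilon\bar A\varphi\subseteq\bar B$. Then $(\varepsilon,\varphi)$ lifts to a strict orthogonal pair $(e,f)$ in $A$ with $eAf\subseteq B$.
\end{prop}

\begin{proof}
Write $\varepsilon=\varepsilon_1+\varepsilon_2$ and $\varphi=\varphi_1+\varphi_2$ as sums of orthogonal idempotents, where $\varepsilon_1$ and $\varphi_1$ have rank one in every simple component of $\bar A\varepsilon\bar A$. Each of $\varepsilon_1,\varphi_1$ generates this ideal.

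\textsc{Step 1.} Choose $\beta\in\varepsilon_1\bar A\varphi_1$ and $\eta\in\varphi_1\bar A\varepsilon_1$ with $\beta\eta=\varepsilon_1$ and $\eta\beta=\varphi_1$. Take $b\in B$ with $\bar b=\beta$, and an orthogonal lift $(e_0,f_0)$ of $(\varepsilon_1,\varphi_1)$. Lemma \ref{idem}(iii), applied to $e_0bf_0$, gives $y\in f_0Ae_0$ with $yby=y$ and $\beta\bar y\beta=\beta$. Then $y^2=0$ and $\bar y=\eta$. By Lemma \ref{key}, $(\varepsilon_1,\varphi_1)$ has an orthogonal lift $(e_1,f_1)$ such that
\[
e_1Af_1\subseteq B\quad\text{and}\quad e_1cq+qcf_1\in B\ \text{ for all }c\in B,
\]
where $q=1-e_1-f_1$. Put $P=B\cap e_1Aq$ and $Q=B\cap qAf_1$.

\textsc{Step 2.} We claim that $\varepsilon_1\bar A\varphi_2\subseteq\bar P$ and $\varepsilon_2\bar A\varphi_1\subseteq\bar Q$. Let $\gamma\in\varepsilon_1\bar A\varphi_2$. By Step 1, $B$ contains an element $c=c'+c''$ with $c'\in e_1Aq$, $c''\in qAf_1$ and $\bar c=\bar c'=\gamma$. Choose $x\in qAe_1$ with $xc'x=x$ and $\gamma\bar x\gamma=\gamma$. Then $x^2=0$ and $xc''=c''x=0$, so $xcx=x$ and $xc^2x=xc'^2x=0$. Lemma \ref{key}, applied to $c$ and $x$, gives $c'xAxc'\subseteq B$. This set lies in $P$, and its image contains $\gamma$. The second inclusion is symmetric.

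\textsc{Step 3.} We claim that
\begin{equation}\label{closed}
e_1AP\subseteq P,\qquad QAf_1\subseteq Q,\qquad PQAq\subseteq P.
\end{equation}
Let $a\in e_1Af_1$, $v\in P$, $c\in Q$, $x\in f_1Ae_1$ and $z\in f_1Aq$. Then $x,z\in L$ by Corollary \ref{inL}. By \eqref{basic}, the elements
\[
axv=[a,[x,v]],\qquad cxa=[[c,x],a],\qquad vcz=[[v,c],z]
\]
lie in $B$. Since $e_1Af_1Ae_1=e_1Ae_1$ and $f_1Ae_1Af_1=f_1Af_1$, this proves \eqref{closed}.

\textsc{Step 4.} By Step 2, $\varepsilon_2\in\varepsilon_2\bar A\varphi_1\bar A\subseteq\overline{QA}$. Lift $\varepsilon_2$ to an idempotent $e'$ in the right ideal $QA$. Since $qe'=e'$, the element $e_2=e'q$ is an idempotent in $QAq\subseteq qAq$ lifting $\varepsilon_2$. By \eqref{closed},
\[
e_2Af_1\subseteq Q\quad\text{and}\quad P':=P(q-e_2)\subseteq P.
\]
The image of $P'$ still contains $\varepsilon_1\bar A\varphi_2$, so $\varphi_2$ lifts to an idempotent $f'\in AP'$. Since $f'(q-e_2)=f'$, the element $f_2=(q-e_2)f'\in AP'$ is an idempotent lifting $\varphi_2$. The idempotents $e_1,e_2,f_1,f_2$ are pairwise orthogonal, and $e_1Af_2\subseteq e_1AP\subseteq P$.

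Finally, for $c\in e_2Af_1$, $x\in f_1Ae_1$ and $v\in e_1Af_2$ we have $cxv=[c,[x,v]]\in B$. These elements span $e_2Af_2$, because $f_2\in Ae_1A=Af_1Ae_1A$. Thus $e=e_1+e_2$ and $f=f_1+f_2$ are as required.
\end{proof}

The following examples, over an algebraically closed field $\F$ of characteristic $p$, show that our hypotheses are needed. The $e_{ij}$ are matrix units.

\begin{example}\label{two}
Let $p=2$, $A=\cM_4\otimes\F[t]/(t^2)$ and $b=e_{12}+te_{34}$. Then $b^2=0$ and $[b,[b,x]]=-2bxb=0$ for all $x$. So $\F b$ is a bar-minimal Jordan-Lie inner ideal of every $A^{(k)}$. We have $b\notin bAb$, because $e_{33}bAbe_{44}=0$. Hence $b$ lies in no semisimple subalgebra, and $\F b$ does not split. It is not of the form $eAf$, since $tb\notin\F b$.
\end{example}

\begin{example}\label{three}
Let $p=3$, let $A\subset\cM_3$ consist of the matrices with zero last row, and let $k\ge1$. Then $L$ is spanned by $e_{12}$, $e_{21}$, $h=e_{11}-e_{22}$ and $R=\F e_{13}+\F e_{23}$. For $b=e_{12}+e_{23}$ we have
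\[
[b,e_{21}]=h,\quad[b,h]=b,\quad[b,e_{23}]=-[b,e_{12}]=e_{13},\quad[b,e_{13}]=0.
\]
So $\F b$ is an $L$-perfect bar-minimal inner ideal. It does not split in $A$, because $b^2=e_{13}$ is a non-zero element of $R$. It is not standard, because an abelian standard inner ideal has square zero.
\end{example}

\begin{example}
Let $A=\cM_n\otimes\F[t]/(t^2)$, and suppose that $k=0$, or that $p>2$ divides $n$. The central element $1+t$ spans a bar-minimal inner ideal of $L$ which is not $L$-perfect and does not split in $A$.
\end{example}

\section{Frames and conjugacy}

This section prepares the proof of Theorem \ref{all}. Here $A$ is finite dimensional over an algebraically closed field $\F$ with $p\ne2,3$. Fix a strict orthogonal pair $(e,f)$, a Levi subalgebra $S$ containing it, and a frame $T'\subseteq T=(e+f)S(e+f)$. Such an $S$ exists by Wedderburn's theorem and Lemma \ref{idem}(v). The decomposition \eqref{peirce} is a $\mathbb Z$-grading $A=A_{-2}\oplus\dots\oplus A_2$.

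Let $\cO$ be the span of all non-empty products of the operators
\[
\ad c\,\ad x\quad\text{and}\quad\ad x\,\ad c\qquad(c\in eSf,\ x\in S^{(k)})
\]
on $A$. By \eqref{basic}, the algebra $\cO$ preserves every inner ideal of $L$ that contains $eSf$. It also preserves $R$.

\begin{lem}\label{pi}
\begin{enumerate}
\item[(i)] Every inner ideal of $L$ containing $eSf$ is graded.
\item[(ii)] There is a projection $\pi\in1+\cO$ of $A$ onto the centraliser of $T'$ such that $(\pi\cO\pi)^2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Index the diagonal matrix units $\epsilon_a$ of $T$ by a set $\Omega=\bigsqcup_i\Omega_i$, with one block $\Omega_i$ of size $n_i$ for each simple component. Write $e_{ab}$ for the matrix units, and put $\epsilon_0=1-e-f$. Call $(a,b)$ an \emph{edge} if $a,b$ lie in one block, $\epsilon_a\in eSe$ and $\epsilon_b\in fSf$. By strictness, the edges form a connected graph on each block. For an edge $(a,b)$ we have
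\[
\ad(\epsilon_a-\epsilon_b)=[\ad e_{ab},\ad e_{ba}]\in\cO.
\]

(i) To the Peirce component $\epsilon_sA\epsilon_t$ attach the vector $\mu=\delta_s-\delta_t\in\mathbb Z^\Omega$, where the $\delta_a$ form the standard basis and $\delta_0=0$. The operator $\ad(\epsilon_a-\epsilon_b)$ acts on this component by $\mu_a-\mu_b\in\{0,\pm1,\pm2\}$, and these five integers are distinct in $\F$. Suppose that components with vectors $\mu$ and $\nu$ lie in the same joint eigenspace of the operators given by the edges. Then $\mu-\nu$ takes a constant value $m_i$ on each $\Omega_i$. Summing over $\Omega_i$ gives $|m_i|n_i\le2$. So $m_i=0$ unless $\Omega_i$ consists of the two ends of a single edge. The degree of a component is the sum of the coordinates belonging to $e$ minus the sum of those belonging to $f$. Hence our two components have the same degree. Thus each $A_j$ is a sum of joint eigenspaces, which proves (i).

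(ii) If $\nu=0$ in the argument above, then $|m_i|n_i\le1$, so $\mu=0$. Hence the common kernel of the operators is $\Delta=\bigoplus_{a\in\Omega\cup\{0\}}\epsilon_aA\epsilon_a$. The Peirce projection $\pi_0$ onto $\Delta$ is a polynomial in these operators with constant term $1$, so $\pi_0\in1+\cO$.

For $a\in\Omega_i$ and $z\in A$ put $\lambda_a(z)=e_{oa}ze_{ao}$, where $o$ is the first index of $\Omega_i$. An element $z\in\Delta$ is determined by $\epsilon_0z$ and its \emph{coordinates} $\lambda_a(z)$. It commutes with $e_{ab}$ if and only if $\lambda_a(z)=\lambda_b(z)$. For an edge $(a,b)$ and $z\in\Delta$,
\[
z-[e_{ab},[e_{ba},z]]=z-\epsilon_az-z\epsilon_b+e_{ab}ze_{ba}+e_{ba}ze_{ab}.
\]
So $1-\ad e_{ab}\ad e_{ba}$ acts on $\Delta$ by interchanging two coordinates. The set $1+\cO$ is closed under products and affine combinations. It therefore induces on $\Delta$ all permutations of the coordinates within blocks, and all affine combinations of these.

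Let $\Gamma_i=\Omega_i$ if $p\nmid n_i$, and let $\Gamma_i$ be $\Omega_i$ without its first index otherwise. Then $p\nmid|\Gamma_i|$. The average of the powers of a full cycle on $\Gamma_i$ replaces the coordinates in $\Gamma_i$ by their mean. Let $\pi\in1+\cO$ be $\pi_0$ followed by these averages for all $i$. Then $\pi$ is a projection onto the centraliser of $T'$.

The algebra $\cO$ is generated by operators with $x$ homogeneous, and these have degree $2+\deg x\ge0$. The map $\pi$ has image in $A_0$ and vanishes on the other $A_j$. Hence $\pi\cO\pi=\pi\cO_0\pi$, where $\cO_0$ is generated by the operators with $x\in fSe$. As $eSf+fSe\subseteq T$, the algebra $\cO_0$ maps $A$ into $[T,A]$ and annihilates the centraliser of $T$.

The maps $\tau_i=\sum_{a\in\Omega_i}\lambda_a$ vanish on $[T,A]$ and satisfy $\tau_i\pi=\tau_i$. So they vanish on every $z\in\pi\cO_0A$. If $p\mid n_i$, the coordinates of $z$ in $\Omega_i$ are $(\lambda',\lambda,\dots,\lambda)$ with $\lambda'+(n_i-1)\lambda=0$, so $\lambda'=\lambda$. Thus the coordinates of $z$ are constant on every block, and $z$ centralises $T$. Therefore $\cO_0\pi\cO_0=0$, and (ii) follows.
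\end{proof}

\begin{lem}\label{conj}
Let $(e',f')$ be an orthogonal pair with the same image as $(e,f)$, and let $B$ be an inner ideal of $L$ containing $eAf$ and $e'Af'$. Then some $u\in1+R$ with $uBu^{-1}=B$ conjugates $(e',f')$ to $(e,f)$.
\end{lem}

\begin{proof}
Put $h=e-f$ and $h'=e'-f'$. By Lemma \ref{pi}(i), applied to each pair, both lie in the Lie algebra $N=\{x\in A\mid[x,B]\subseteq B\}$. Suppose that $r=h'-h\in R^n$, where $n\ge1$. Since $N$ is stable under $\ad h$, the homogeneous components $r_j$ of $r$ lie in $N\cap R^n$.

The relation $h'^3=h'$ gives $h^2r+hrh+rh^2\equiv r$ modulo $R^{n+1}$. In degree zero this reads $(3h^2-1)r_0\in R^{n+1}$. The element $3h^2-1=2(e+f)-(1-e-f)$ is invertible, so $r_0\in R^{n+1}$.

For $j\ne0$ put $x_j=r_j/j$. Then $x_j^3=0$ by the grading. Conjugation by $1+x_j+x_j^2/2$ equals $\sum_{m=0}^4(\ad x_j)^m/m!$, so it preserves $B$. Modulo $R^{n+1}$ it adds $[x_j,h]=-r_j$ to every element of $h+R^n$. After conjugating $(e',f')$ by these four elements, we have $h'-h\in R^{n+1}$ and still $e'Af'\subseteq B$. Since $R$ is nilpotent, repeating this gives $h'=h$. Then $e'=(h^2+h)/2=e$ and $f'=f$.
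\end{proof}

\section{Proof of the main results}

\subsection*{Semiperfect algebras}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lift} and Lemma \ref{ideal} together give the following statement.
\begin{enumerate}
\item[$(*)$] If $\bar B$ contains the standard inner ideal defined by a strict triple in $\bar A$, then this triple lifts to a strict triple $(e,f,g)$ with $C(e,f,g)\subseteq B$.
\end{enumerate}

(i) Apply Proposition \ref{ss1} to $\bar B$ and then use $(*)$.

(ii) If $B$ is $L$-perfect, then $\bar C=\bar B$ in (i), so bar-minimality gives $B=C$. Conversely, let $B=C(e,f,g)$ and let $B'\subseteq B$ be an inner ideal with $\bar B'=\bar B$. By $(*)$, $B'$ contains $C(e',f',g')$ for a triple with the same image as $(e,f,g)$. By Proposition \ref{poset}(ii), $B'=B$. So $B$ is bar-minimal. By Lemma \ref{ssperf}, the inner ideal $[B,[B,L]]$ has image $\bar B$, so it equals $B$.

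(iii) We may assume that $\bar A\neq0$, and then the hypothesis forces $k\ge1$. With the triple from Proposition \ref{ss1},
\[
\bar B\subseteq(\bar e\bar A\bar f+\bar g\bar A+Z(\bar A))\cap\bar L=\bar C+(Z(\bar A)\cap\bar L)=\bar C,
\]
as one sees in each simple component. The claims now follow from (i) and (ii).

(iv) Let $C'$ be standard, with the same image as $C(e,f,g)$. By $(*)$ and (ii), $C'=C(e',f',g')$ for a triple with the same image as $(e,f,g)$. Then $Ag'A=AgA$, and Lemma \ref{idem}(v) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JL}]
If $1/2\in\Phi$, then $B$ and all inner ideals contained in it satisfy (H2). So it suffices to treat the quadratic case. Propositions \ref{ss2} and \ref{lift} give a strict orthogonal pair with $eAf\subseteq B$ and $\overline{eAf}=\bar B$. Since $eAf$ satisfies (H2), minimality implies $B=eAf$. Conversely, let $B=eAf$, and let $B'\subseteq B$ satisfy (H2) and $\bar B'=\bar B$. By Proposition \ref{lift}, $e'Af'\subseteq B'$ for an orthogonal pair with the same image as $(e,f)$. Hence $B'=B$ by Proposition \ref{poset}(ii).
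\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
Let $B$ be an inner ideal of either kind. By Theorem \ref{JL} or Theorem \ref{main}(i), $B$ contains some $C(e,f,g)$ with image $\bar B$. By Wedderburn's theorem and Lemma \ref{idem}(v), there is a Levi subalgebra $S$ containing $e$ and $f$. Since $AgA$ depends only on $\bar g$, we may assume that $g\in S$. Then $B\cap S$ contains $eSf+[gS,gS]$, which maps onto $\bar B$. Hence $B=(B\cap S)\oplus(B\cap R)$.
\end{proof}

\subsection*{Arbitrary bar-minimal inner ideals}

\begin{proof}[Proof of Theorem \ref{all}]
For a strict triple $(e,f,g)$ put $I=AgA$, $K=[I,A]$ and $\cZ=Z(\bar A)+\bar I$. Once a frame of $(e,f)$ is chosen, we use the notation of Section 6.

Suppose that $B$ is bar-minimal. By Proposition \ref{ss1} and $(*)$, $B$ contains some $C=C(e,f,g)$ such that $\bar B=\bar C\oplus Y$ with $Y\subseteq\cZ$. Choose any frame, and a subspace $W_1$ of $B$ mapping isomorphically onto $Y$. The preimage of $\cZ$ in $S$ centralises $T$, so it is fixed pointwise by $\pi$. Hence $W=\pi W_1\subseteq B$ also maps isomorphically onto $Y$, and it satisfies the three conditions. By minimality, $B=\langle C+W\rangle$.

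Conversely, let $B=\langle C+W\rangle$ with $C$ and $W$ as in the theorem, and put $D=[B,[B,L]]$. Since $[\cZ,\bar A]\subseteq\bar K$, the space $X=\bar C+\bar W$ satisfies $[X,[X,\bar L]]\subseteq\bar C$. So its preimage in $L$ is an inner ideal. It follows that $\bar B=X$ and $\bar D\subseteq\bar C$. By Theorem \ref{main}(ii), $C\subseteq D$. Thus $W+D$ is an inner ideal containing $C+W$, and $B=W+D$. Now $W\cap(C+R)=0$ yields
\begin{equation}\label{fratt}
B\cap R\subseteq D.
\end{equation}

Suppose that $B'\subsetneq B$ is an inner ideal with $\bar B'=\bar B$. By $(*)$ and Lemma \ref{conj}, we may replace $B'$ by a conjugate inside $B$ and assume that $C\subseteq B'$. Put $B_n=B\cap R^n$, and let $n\ge1$ be maximal with $B=B'+B_n$. The space $B'+B_{n+1}$ is an inner ideal different from $B$, so we may also assume that $B_{n+1}\subseteq B'$. Then $B\cap(B'+R^{n+1})=B'$.

\textsc{Claim.} For every $m\in B_n$ we have $[B,[m,L]]+[m,[B,L]]\subseteq B'+\cO m$.

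Consider $[b,[m,x]]$ and $[m,[b,x]]$ for $b\in B$ and $x\in L$. They lie in $B$, and they lie in $B_{n+1}$ if $b$ or $x$ is in $R$. So we may assume that $x\in S^{(k)}$, and that either $b\in eSf$, or $b\in B'$ and $\bar b\in\cZ$. In the first case both elements lie in $\cO m$.

In the second case $b\in z+I+R$ for some $z\in Z(S)$. Then $[b,x]\in I+R$, so $[m,[b,x]]\in K+R^{n+1}$. On $(R^n+K)/(R^{n+1}+K)$ the operator $\ad b$ acts as $\ad z$, which is diagonalisable and so has the same image as its cube. Since $K\subseteq B'$ and $(\ad b)^3A\subseteq[b,[b,L]]\subseteq B'$, we get
\[
[b,[m,x]]\in[b,R^n]\subseteq(\ad b)^3A+K+R^{n+1}\subseteq B'+R^{n+1}.
\]
Thus both elements lie in $B\cap(B'+R^{n+1})=B'$. This proves the Claim.

Consider the $\cO$-module $M=B/B'$. By \eqref{fratt} and the Claim, $B_n\subseteq D\subseteq B'+\cO B_n$. Hence $M=\cO M$. Every $\cO$-submodule $E$ with $B'\subseteq E\subseteq B$ equals $B'+(E\cap B_n)$, so it is an inner ideal by the Claim. Therefore $M$ is generated as a module by the image of $W$, which lies in $\pi M$. Consequently $M=\cO M=\cO\pi M$. By Lemma \ref{pi}(ii),
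\[
\pi M=(\pi\cO\pi)\,\pi M=(\pi\cO\pi)^2\,\pi M=0.
\]
So $M=0$, a contradiction. Hence $B$ is bar-minimal.
\end{proof}

\begin{example}\label{wild}
Let $N$ be a finite dimensional nilpotent algebra over an algebraically closed field $\F$ with $p\ne2,3$. Let $B_0$ be any inner ideal of $N^{(0)}$, with basis $r_1,\dots,r_m$. Let $A=\F^m\oplus N$ be the direct sum of algebras, and let $\epsilon_1,\dots,\epsilon_m$ be the primitive idempotents of $\F^m$. By Theorem \ref{all} with $C=0$, the elements $\epsilon_i+r_i$ generate a bar-minimal inner ideal of $A^{(0)}$. Its projection to $N$ is $B_0$. So an explicit list of all bar-minimal inner ideals would include a list of all inner ideals of all nilpotent algebras.
\end{example}

\subsection*{Lie algebras of characteristic zero}

From now on $L$ is any finite dimensional Lie algebra over a field $\F$ of characteristic zero, with radical $\fr$. The ideal $\fn=[L,\fr]$ is nilpotent. Put $\fn^0=L$, $\fn^1=\fn$ and $\fn^{i+1}=[\fn,\fn^i]$ for $i\geq1$. Then $\fn$ acts trivially on each $\fn^i/\fn^{i+1}$. For the Levi--Malcev and Jacobson--Morozov theorems and for Cartan subalgebras we refer to \cite{Bou}. The following lemma is of a familiar kind, compare \cite{Mos}.

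\begin{lem}\label{levi}
For every $a\in[L,L]$ there is a Levi subalgebra of $L$ stable under the semisimple part of $\ad a$.
\end{lem}

\begin{proof}
Let $Q$ be any Levi subalgebra, so that $[L,L]=Q\oplus\fn$. Write $a=s+u+v$, where $v\in\fn$ and $s+u$ is a Jordan decomposition in $Q$ with $s$ semisimple. Then $v=v_0+v_1$ with $v_0\in\fn$, $[s,v_0]=0$ and $v_1\in[s,\fn^i]$ for some $i\ge1$. The operator $\ad(s+u)$ is invertible on $[s,\fn^i]$, so $v_1=[s+u,w]$ for some $w\in\fn^i$. Then $\exp(\ad w)a\equiv s+u+v_0$ modulo $\fn^{i+1}$. Iterating, we may replace $a$ by its image under an automorphism and assume that $[s,v]=0$. Now $\ad(u+v)$ commutes with $\ad s$ and is nilpotent on each $\fn^i/\fn^{i+1}$. Hence $\ad s$ is the semisimple part of $\ad a$, and it preserves $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lie}]
\textsc{Step 1.} The series $F_n$ of Section 2 stabilises at a subspace $J\subseteq B$, which is an ideal of $L$ by Lemma \ref{series}. Suppose that $B/J$ has the required decomposition for a Levi subalgebra $G/J$ of $L/J$. Then $G+\fr=L$, so any Levi subalgebra $Q$ of $G$ is one of $L$. Let $b=x+r\in B$ with $x\in Q$ and $r\in\fr$. The coset $x+J$ is the component of $b+J$ in $G/J$, so $x\in B$. We may therefore assume that $J=0$. Then $\ad b$ is nilpotent for every $b\in B$, also after extending the field.

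\textsc{Step 2.} Put $M=[B,L]$. Then $[M,B]\subseteq B$, so $[M,M]\subseteq M$. Let $H$ be a Cartan subalgebra of $M$. Since $\F$ is infinite, there is $a\in H$ at which the distinct weights of $H$ on $L$, taken over the algebraic closure, have distinct values. Let $Q$ be the Levi subalgebra given by Lemma \ref{levi} for $a$. We will show that $B=(B\cap Q)\oplus(B\cap\fr)$. This equality can be checked after extending scalars, so we now take $\F$ algebraically closed.

Let $L=\bigoplus_\alpha L_\alpha$ be the decomposition into generalised weight spaces of $H$. These are the eigenspaces of the semisimple part of $\ad a$. Hence $Q$, $\fr$, $B$ and all $\fn^i$ are graded. Moreover, $M\cap L_0=H$. It suffices to prove that if $b=x+r\in B_\alpha$, with $0\neq x\in Q_\alpha$ and $r\in\fr_\alpha$, then $x\in B$.

\textsc{Step 3.} By Step 1, $x$ is a nilpotent element of $Q$. So it belongs to an $\mathfrak{sl}_2$-triple $(x,h',y')$ in $Q$. The component $h$ of $h'$ in $Q_0$ satisfies $[h,x]=2x$ and $h\in[x,Q]$. By Morozov's lemma \cite[Chapter VIII, \S11]{Bou}, these two conditions imply that there is an $\mathfrak{sl}_2$-triple $(x,h,y)$ in $Q$, with $[x,y]=h$. Passing to a homogeneous component, we may take $y\in Q_{-\alpha}$.

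Put $h_1=[b,y]$. Then $h_1\in M\cap L_0=H$ and $h_1-h\in\fn$. As $[h_1,x]\equiv2x$ modulo $\fr$, we have $\alpha(h_1)=2$. In particular, $r\in\fr_\alpha=[h_1,\fr_\alpha]\subseteq\fn$. Thus $b$ and $h_1$ act on each graded module $V=\fn^i/\fn^{i+1}$ as $x$ and $h$ do. So $V_\alpha$ lies in the eigenspace of $h$ with eigenvalue $2$. By the representation theory of $\mathfrak{sl}_2$, this eigenspace is contained in $(\ad x)^2V$. Taking homogeneous components gives $V_\alpha=(\ad b)^2V_{-\alpha}$. This holds for all $i\ge0$, so
\[
x\in L_\alpha=(\ad b)^2L_{-\alpha}\subseteq B.
\]
This proves the first assertion.

\textsc{Step 4.} We return to the original field. If $B$ is bar-minimal, then $B=\langle B\cap Q\rangle$, and $B\cap Q$ is an inner ideal of $Q$. Now let $X$ and $X'$ be inner ideals of Levi subalgebras $Q$ and $Q'$, with $\bar X=\bar X'$. By Malcev's theorem, $\sigma Q=Q'$ for some $\sigma\in\exp\ad\fn$. Since $\sigma$ is trivial modulo $\fr$, it maps $X$ onto $X'$ and $\langle X\rangle$ onto $\langle X'\rangle$. This proves the conjugacy statement.

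Finally, $\langle X\rangle$ has image $\bar X$, because $X+\fr$ is an inner ideal. Let $B'\subseteq\langle X\rangle$ be an inner ideal with the same image. By the first assertion, $B'$ contains some $\langle X'\rangle$ as above. Since $\dim\langle X'\rangle=\dim\langle X\rangle$, we obtain $B'=\langle X\rangle$. Hence $\langle X\rangle$ is bar-minimal.
\end{proof}

\end{document}
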